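\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cnv}[thm]{Convention}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\GO}{\mathrm{G/O}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\KO}{\widetilde{KO}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
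\DeclareMathOperator{\tr}{tr}

\title{Inertia groups of $(n-1)$-connected $2n$-manifolds via Adams periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Senger and Zhang which computes the inertia groups of closed $(n-1)$-connected $2n$-manifolds for all $n\geq 3$. The Adams self-map of the mod $8$ Moore space reduces every case with $n\geq 16$ to one computation of power operations on the image of $J$ in the $15$-stem. The proof needs no synthetic spectra, vanishing lines, topological modular forms or $Q$-form conjecture, and it uses the stable stems only through dimension $33$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Wall \cite{Wall62} classified closed $(n-1)$-connected $2n$-manifolds, for $n\geq 3$, up to connected sum with a homotopy sphere. The ambiguity that remains is measured by the inertia group, whose computation was finished by Senger and Zhang \cite{SZ}. Our purpose is to give a simpler proof of their theorem.

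\begin{cnv}
Manifolds are smooth and oriented, and diffeomorphisms preserve orientation.
\end{cnv}

\begin{dfn}
Let $M$ be a closed $(n-1)$-connected $2n$-manifold. Its \emph{inertia group} is $I(M)=\{\Sigma\in\Theta_{2n} : M\#\Sigma\cong M\}$. We write $H(M)\subset\pi_n\BSO$ for the image of $\pi_nM$ under the stable normal bundle.
\end{dfn}

\begin{thm}[\cite{SZ}]\label{main}
Let $M$ be a closed $(n-1)$-connected $2n$-manifold with $n\geq 3$. Then $I(M)=0$, except in the following three situations.
\begin{enumerate}
\item If $n=4$ and $p_1(M)$ is not divisible by $8$, then $I(M)=\Theta_8\cong\Z/2$.
\item If $n=8$ and $p_2(M)$ is not divisible by $24$, then $I(M)=\Theta_{16}\cong\Z/2$.
\item If $n=9$ and $H(M)\neq0$, then $I(M)$ is the group $\mathrm{bSpin}_{19}\cong\Z/8$ of homotopy $18$-spheres that bound spin manifolds.
\end{enumerate}
\end{thm}

Many authors contributed to this theorem. Wall \cite{WallAction} treated $n\equiv3,5,6,7 \bmod 8$, and Kosinski \cite{Kosinski} treated stably parallelizable manifolds. Stolz \cite{Stolz} and Burklund--Hahn--Senger \cite{BHS} settled all large $n$. Kramer and Stolz \cite{KS} found the inertia groups of the projective planes. Parts (1) and (2) are credited in \cite{SZ} to Crowley--Nagy and Crowley--Olbermann, and are proved there using Nagy's case of the $Q$-form conjecture \cite{Nagy}.

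Most of the difficulty lies in the following statement.

\begin{thm}\label{kernel}
For $n\geq10$, the kernel of $\pi_{2n}\Ss\to\pi_{2n}\MO\langle n\rangle$ is the image of $J$.
\end{thm}

The known proof bounds the Adams filtration of the kernel from below, for each $n$, using synthetic spectra. It compares this bound with vanishing lines of Chang and Davis--Mahowald. The cases left over are handled with $\mathrm{tmf}$ and with Adams charts through the $82$-stem.

We instead relate the different values of $n$ to one another. The kernel is controlled by a map $\Phi$ to $\GO$ from a quadratic construction on a skeleton of $\mathrm{O}\langle n-1\rangle$. Modulo $8$, the relevant generator of $\pi_{n-1}\SO$ for $n\geq16$ is pulled back from the Moore space $S^{14}\cup_8e^{15}$, by way of an iterate of the Adams map. We make $\Phi$ natural for these maps. It is then enough to compute $\Phi$ once, on a complex with cells in dimensions $31$, $32$ and $33$.

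\begin{rmk}
We use no result of \cite{SZ,Stolz,BHS,BS,Nagy}. Besides classical homotopy theory and simply connected surgery, we need three published inputs:
\begin{itemize}
\item Bruner's description of Steenrod operations in the Adams spectral sequence (Recollection~\ref{bruner});
\item facts about the stems $\leq33$, which we state where they are used, taken from \cite{Toda}, \cite[Chapter 11]{BR} and \cite{IWX};
\item for $n=9$ only, a theorem of Kreck (Theorem~\ref{kreck}).
\end{itemize}
The further results of \cite{SZ}, on homotopy inertia groups and on the boundary map, are not reproved here.
\end{rmk}

\begin{rmk}
Several ideas below are borrowed. Our space $T(W)$ is a small unstable substitute for Stolz's spectrum $A[n]$ and for the bar construction of \cite{BHS}; extended powers enter this problem through those works and \cite{BHSinertia}. The map $h$ is a form of Frank's twisted suspension \cite{Frank}. The use of pinch maps is Novikov's \cite{Novikov}, and Proposition~\ref{untwist} elaborates his observation that composites in the image of $J$ stay there when they desuspend. The self-map is due to Adams \cite{Adams}; for desuspensions of such maps see Cohen--Neisendorfer \cite{CN}. In Section~\ref{sec:det}, the use of the degree $2$ map on an extended square and the identification of an $\eta$-multiple with four times a generator are from \cite{SZ}, and the power operation on $\eta\sigma$ is from \cite{BS}. We have not seen the reduction of Section~\ref{sec:per} in the literature.
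\end{rmk}

\subsection{Outline}
Section~\ref{sec:back} bounds $I(M)$ on both sides in terms of Thom spectra over small complexes. Section~\ref{sec:susp} constructs $\Phi$. Section~\ref{sec:base} computes it for $n=16$, and Section~\ref{sec:per} propagates the answer to larger $n$. Section~\ref{sec:exc} completes the proof of Theorem~\ref{kernel}. Section~\ref{sec:det} treats $n=4,8,9$.

\section{Background}\label{sec:back}

In this section we translate Theorem~\ref{main} into homotopy theory.

Let $\SG=\Omega^\infty_1\Ss$ be the component of the unit, with its multiplicative structure. Then $\SO\xrightarrow{J}\SG\to\GO$ is a fibre sequence of infinite loop spaces. The group $\coker(J)_k$ is the torsion subgroup of $\pi_k(\GO)$ if $4\mid k$, and is the whole group for all other $k>2$ \cite{Adams}. By \cite{KM}, the map $\Theta_{2n}\to\coker(J)_{2n}$ is injective, with image the classes of Kervaire invariant zero. It is bijective for $n=4,8,9$.

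Let $Z$ be a pointed simply connected space with a map $\xi\colon Z\to\BSO$. Write $\iota\colon\Ss\to Z^\xi$ for the bottom cell of the Thom spectrum, and $\Fr(Z)$ for the homotopy fibre of $\xi$. The bundle $\xi$ is trivialized over $\Fr(Z)$, which gives a map $\varphi\colon\Fr(Z)\to\Omega^\infty_1Z^\xi$.

\begin{dfn}
Set $K_k(Z)=\{x\in\pi_k\Ss : \iota_*x\in\varphi_*\pi_k\Fr(Z)\}$.
\end{dfn}

We have $K_k(\ast)=\im J$, and a map $Z\to Z'$ over $\BSO$ gives $K_k(Z)\subset K_k(Z')$.

For a subgroup $H\subset\pi_n\BSO$, let $B_H\to\BSO$ be the $(n-1)$-connected space with $\pi_nB_H=H$ and the same higher homotopy groups as $\BSO$. For $H=\pi_n\BSO$ this is $\BO\langle n\rangle$. Since $\pi_k\Fr(B_H)=0$ for $k\geq n$, the group $K_{2n}(B_H)$ is the kernel of $\iota_*$.

\begin{prop}\label{reduction}
Let $n\geq3$. Let $M$ be a closed $(n-1)$-connected $2n$-manifold, equipped with its stable normal bundle $\nu_M$, and let $x\in\pi_{2n}\Ss$ represent $\Sigma\in\Theta_{2n}$.
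\begin{enumerate}
\item If $x\in K_{2n}(M)$, then $\Sigma\in I(M)$.
\item If $\Sigma\in I(M)$ and $H(M)\subset H$, then $x\in K_{2n}(B_H)$.
\item If $Z\to B_H$ is an $(n+1)$-connected map, then $K_{2n}(Z)=K_{2n}(B_H)$.
\end{enumerate}
\end{prop}

\begin{proof}
Frame $\Sigma$ so that it represents $x$.

(1) We are given a map $\gamma\colon S^{2n}\to M$ and a trivialization of $\gamma^*\nu_M$, which together represent $\iota_*x\in\pi_{2n}M^{\nu_M}$. In particular $\gamma$ has degree zero. So the pinch map
\[M\to M\vee S^{2n}\xrightarrow{(1,\gamma)}M\]
is a homotopy equivalence. The trivialization makes it a normal map, with Pontryagin--Thom class $[M]+\iota_*x$. The standard homeomorphism $M\#\Sigma\to M$ is a normal map with the same class. A normal bordism between the two has odd dimension, so it can be surgered to an $h$-cobordism \cite{Novikov,Browder}.

(2) By obstruction theory, $M$ and $M\#\Sigma$ each have exactly one $B_H$-structure. If they are diffeomorphic, their bordism classes $[M]$ and $[M]+\iota_*x$ therefore agree.

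(3) Let $F$ be the fibre of $Z\to B_H$, which is $n$-connected. The fibre $C$ of $Z^\xi\to B_H^\xi$ is the colimit over $B_H$ of a local system with fibre $\Sigma^\infty F$. As $B_H$ is $(n-1)$-connected, $\pi_{2n}\Sigma^\infty F\to\pi_{2n}C$ is onto. So is $\pi_{2n}F\to\pi_{2n}\Sigma^\infty F$, by Freudenthal's theorem. Hence any class of $\pi_{2n}Z^\xi$ that dies in $B_H^\xi$ comes from $\pi_{2n}F$. It lies in the image of $\varphi_*$, because $F$ maps to $\Fr(Z)$.
\end{proof}

\section{The Thom spectrum over a suspension}\label{sec:susp}

By Proposition~\ref{reduction}(3), we may replace $B_H$ by a suspension $\Sigma W$ with at most two cells. In this section we describe $K_k(\Sigma W)$ in the metastable range.

Fix an $(m-1)$-connected pointed complex $W$, with $m\geq3$, and a pointed map $\alpha\colon W\to\SO$. Let $\xi$ be the adjoint bundle on $Z=\Sigma W$, and put $j=J\alpha-1\colon\Sigma^\infty W\to\Ss$.

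\begin{ntn}
Let $W_2\subset\Omega\Sigma W$ be the second stage of the James construction. Let $QW/W_2$ be the cofibre of the standard map $W_2\to QW$, given by $w_1w_2\mapsto w_1+w_2$. Set
\[D^\ell(W)=S^\ell_+\wedge_{C_2}(W\wedge W),\qquad V^\ell(W)=D^\ell(W)/D^0(W),\]
and omit $\ell$ when it is $\infty$. Thus $V^\ell(W)/V^{\ell-1}(W)=\Sigma^\ell W\wedge W$. The configuration space model of $QW$ provides natural $(3m-1)$-connected maps $D(W)\to QW/W$ and $V(W)\to QW/W_2$. Finally, let
\[\Pow(j)\colon\Sigma^\infty D(W)\xrightarrow{D(j)}D(\Ss)\to\Ss\]
be the total power operation on $j$.
\end{ntn}

\begin{cnstr}
The Thom spectrum $Z^\xi$ is the cofibre of $j$. We therefore have a map of fibre sequences
\begin{equation}\label{ladder}
\begin{tikzcd}
\Omega\Sigma W\ar[r]\ar[d,"h"]&\SO\ar[r]\ar[d,"J"]&\Fr(Z)\ar[d,"\varphi"]\\
QW\ar[r,"1+j"]&\SG\ar[r,"\iota"]&\Omega^\infty_1Z^\xi
\end{tikzcd}
\end{equation}
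in which $h|_W$ is the usual inclusion. Let $T(W)$ be the cofibre of $h\colon W_2\to QW$. The left square induces a map
\[\Phi\colon T(W)\to\GO.\]
All of this is natural for maps $W'\to W$ over $\SO$.
\end{cnstr}

\begin{prop}\label{T}
Let $k<3m$.
\begin{enumerate}
\item $K_k(\Sigma W)/\im J=\coker(J)_k\cap\Phi_*\pi_kT(W)$.
\item There is a natural exact sequence
\[\pi_kD(W)\to\pi_kT(W)\xrightarrow{\partial}\pi_{k-1}(W\wedge W)\to\pi_{k-1}D(W).\]
\item On the $(3m-1)$-skeleton, the composite $D(W)\to T(W)\xrightarrow{\Phi}\GO$ is homotopic to $D(W)\xrightarrow{1-\Pow(j)}\SG\to\GO$.
\end{enumerate}
\end{prop}

The map $h$ is a twisted form of the standard map. The twist can be removed when $j$ desuspends.

\begin{dfn}
An \emph{$r$-desuspension} of $(W,\alpha)$ is a decomposition $W=U\wedge S^r$ together with a pointed homotopy lift $\beta\colon W\to\Omega^r_1S^r$ of $J\alpha$. It can be pulled back along $f\wedge S^r$ for any map $f\colon U'\to U$.
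\end{dfn}

For example, by the EHP sequence, $(S^m,\alpha)$ has an $m$-desuspension unless $j$ has Hopf invariant one.

\begin{prop}\label{untwist}
An $r$-desuspension determines an equivalence $T(W)\simeq QW/W_2$ under $QW/W$, and hence a $(3m-1)$-connected map $V(W)\to T(W)$. Both are natural for pullback along maps $f\wedge S^r$.
\end{prop}

Given a desuspension, we also write $\Phi$ for the resulting map $V(W)\to\GO$.

\begin{proof}[Proof of Proposition~\ref{T}]
(1) The group $\pi_k(QW,W_2)$, formed using $h$, surjects onto $\pi_k(QW,\Omega\Sigma W)$ by connectivity. It surjects onto $\pi_kT(W)$ by the Blakers--Massey theorem. By \eqref{ladder}, the image of $\Phi_*$ is therefore the kernel of
\[\pi_k(\GO)=\pi_k(\SG,\SO)\to\pi_k(\Omega^\infty_1Z^\xi,\Fr(Z)).\]
The class of $x\in\pi_k\Ss$ lies in this kernel exactly when $x\in K_k(Z)$.

(2) This is the homotopy sequence of the cofibration $W_2/W\to QW/W\to T(W)$, which is exact because we are in the stable range.

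(3) Let $E=S^\infty\times_{C_2}(W\times W)$, with its maps $E\to QW$ and $q\colon E\to D(W)$. Let $x$ be the pullback of $j$ to the double cover of $E$ along the first factor $W$. The composite $E\to QW\to\SG$ is $1+\tr x$. The multiplicative norm
\[\Nm(1+x)=1+\tr x+\Pow(j)q\]
factors through $\SO$, because $J$ is an infinite loop map. The classes $\Nm(1+x)-1$ and $\Pow(j)q$ are pulled back from an $(m-1)$-connected and a $(2m-1)$-connected space. So their product vanishes on the $(3m-1)$-skeleton of $E$, and there we get
\[1+\tr x=\Nm(1+x)\cdot(1-\Pow(j)q).\]
The two maps to $\GO$ thus agree after composition with $q$. This suffices, since $q$ has a stable section and $\GO$ is an infinite loop space.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{untwist}]
Regard points of $QW$ as maps from $\Ss$ to $\Sigma^\infty W$, the fibre of $\iota$. A Moore loop $g$ in $Z$ has a monodromy $J(g)\colon\Ss\to\Ss$ and supplies a homotopy $\iota J(g)\simeq\iota$. The point $h(g)$ is the corresponding lift of $J(g)-1$. For a product of loops, the homotopy is the concatenation $\iota J(g_1)J(g_2)\simeq\iota J(g_2)\simeq\iota$. Hence
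\[h(g_1g_2)\simeq h(g_1)\circ J(g_2)+h(g_2).\]

Now take $g_i=w_i\in W$. Precomposing $w_1\colon\Ss\to\Sigma^\infty W$ with $J(w_2)$ is the same as postcomposing it with $1_W\wedge J(w_2)$. The latter is the stabilization of the self-map $1_U\wedge\beta(w_2)$ of $W$. Therefore
\[h(w_1w_2)\simeq(1_U\wedge\beta(w_2))(w_1)+w_2.\]
These homotopies are natural in $U$, and are constant when $w_1$ or $w_2$ is the base point. So $h|_{W_2}$ is naturally homotopic, relative to $W$, to the standard map precomposed with the shear
\[(w_1,w_2)\mapsto\big((1_U\wedge\beta(w_2))(w_1),\,w_2\big).\]
The shear is a fibrewise equivalence of $W\times W$ over the second factor, and it fixes $W\vee W$. It therefore induces a self-equivalence of $W_2$ fixing $W$. Passing to cofibres gives the result.
\end{proof}

\subsection{Spheres}\label{sec:spheres}
Let $4\mid n$ and $W=S^{n-1}$, so that $D=\Sigma^{n-1}\mathbb{RP}^\infty_{n-1}$ and $V=\Sigma^{n-1}\mathbb{RP}^\infty_n$. Then $V^2=S^{2n-1}\vee S^{2n}$, and we call the two inclusions $u$ and $v$. The next cell of $V$ is attached by $2v$. The connecting map $V^2\to\Sigma D^0=S^{2n-1}$ is $(2,\eta)$. It follows that
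\begin{gather*}
\pi_{2n-1}V=\Z\{u\},\qquad\pi_{2n}V=\Z/2\{\eta u\}\oplus\Z/2\{v\},\\
\pi_{2n-2}D=\Z/2,\qquad\pi_{2n-1}D=0,\qquad\pi_{2n}D=\Z/2\{\tilde\eta\},
\end{gather*}
where $\tilde\eta$ is a coextension of $\eta$ to $D^1=S^{2n-2}\cup_2e^{2n-1}$.

\begin{lem}\label{sphere}
Suppose that $(S^{n-1},\alpha)$ is given a desuspension, and that $\Pow(j)|_{D^2}$ factors as $D^2\to V^2\xrightarrow{(x_1,x_2)}\Ss$. Then there is $y\in\pi_{2n-1}(\GO)$ with
\[\Phi_*u=-x_1+2y,\qquad\Phi_*v=-x_2+\eta y.\]
\end{lem}

\begin{proof}
By Proposition~\ref{T}(3), the maps $\Phi$ and $(-x_1,-x_2)$ from $V^2$ to $\GO$ agree on $D^2$. So their difference factors through the connecting map.
\end{proof}

\section{The base case}\label{sec:base}

\begin{cnv}
In Sections~\ref{sec:base}--\ref{sec:exc}, spectra and $\GO$ are completed at $2$. Nothing is lost: for each complex $\Sigma W$ that we use to model $B_H$, Proposition~\ref{T}(2) shows that $\pi_{2n}T(W)$ is a finite $2$-group.
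\end{cnv}

The aim of this section is the following computation.

\begin{prop}\label{base}
Let $\alpha\colon S^{15}\to\SO$ be an odd multiple of a generator, with any desuspension. Then $\Phi|_{V^3(S^{15})}$ factors through the top cell, by a class in $\pi_{33}(\GO)$ of order at most $2$.
\end{prop}

Let $\Ss=\Ss_0\leftarrow\Ss_1\leftarrow\cdots$ be a minimal Adams resolution, so that $\pi_*(\Ss_s,\Ss_{s+1})=E_2^s$.

\begin{rec}[{\cite[Chapter IV, \S5]{BMMS}}]\label{bruner}
If $j\colon\Sigma^\infty W\to\Ss$ lifts to $\Ss_s$, then the maps $\Pow(j)|_{D^\ell(W)}$ lift compatibly to $\Ss_{2s-\ell}$. If $W$ is a sphere and $j$ is detected by $x\in E_2^s$, then the top cell of $D^\ell(W)$ represents $\Sq^{s-\ell}x\in E_2^{2s-\ell}$. The total operation $\Sq=\sum\Sq^i$ is multiplicative, and $\Sq(h_i)=h_{i+1}+h_i^2$.
\end{rec}

We need the following facts about the sphere \cite[Chapter 11]{BR}, \cite{IWX}.
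\begin{enumerate}
\item[(a)] A generator of the image of $J$ in $\pi_{15}\Ss$ is detected by $h_0^3h_4$.
\item[(b)] The group $\pi_{30}\Ss\cong\Z/2$ is detected by $h_4^2$, and $h_0^4h_4^2=0$ in $E_2$.
\item[(c)] In the $31$-stem and filtration $\leq5$, the $E_2$-page is spanned by the permanent cycles $h_1h_4^2$ and $\mathsf{n}$ and by the classes $h_0^ih_5$ with $0\leq i\leq4$. The latter support a nonzero $d_2$ for $i\leq2$ and a nonzero $d_3$ for $i=3,4$.
\item[(d)] Elements of $\pi_{31}\Ss$ and $\pi_{32}\Ss$ of filtration $\geq7$ lie in the image of $J$.
\item[(e)] The groups $2\cdot\pi_{31}\Ss$ and $\eta\cdot\pi_{31}\Ss$ lie in the image of $J$, and $2\cdot\pi_{33}\Ss=0$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{base}]
The complex $D^2=D^2(S^{15})$ has cells in dimensions $30$, $31$ and $32$. Since $h_0h_1=0$, fact (b) gives
\[\Sq(h_0^3h_4)=(h_1^3+h_0^6)(h_5+h_4^2)=h_1^3h_5+h_1^3h_4^2+h_0^6h_5.\]
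There is no term in filtration $6$ or $8$. By (a) and Recollection~\ref{bruner}, the map $\Pow(j)|_{D^2}$ therefore lifts to $f\colon D^2\to\Ss_7$, whose restriction to the bottom cell lifts to some $w\in\pi_{30}\Ss_9$.

We claim that $w$ dies in $\Ss_6$. By (b) it dies in $\Ss_0$. If the claim fails, there is $s\leq5$ such that $w$ is zero in $\Ss_s$ but not in $\Ss_{s+1}$. Its image in $\Ss_{s+1}$ is then the boundary of a class of $E_2^s$ in the $31$-stem. That class is not a permanent cycle, yet $d_2$ and $d_3$ vanish on it, because $s+3<9$. This contradicts (c).

Hence $D^2\xrightarrow{f}\Ss_7\to\Ss_6$ factors through a map $g\colon V^2\to\Ss_6$. The projection of $g$ to the Eilenberg--MacLane spectrum $\Ss_6/\Ss_7$ vanishes on $D^2$. Since $D^2\to V^2$ is injective on mod $2$ cohomology, this projection is null. So $g$ lifts to $\Ss_7$, and by (d) both components of $V^2=S^{31}\vee S^{32}\to\Ss$ lie in the image of $J$.

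Lemma~\ref{sphere} and (e) now show that $\Phi$ is null on $V^2$. Thus $\Phi|_{V^3}$ factors through $S^{33}$, and $\pi_{33}(\GO)=\coker(J)_{33}$ is killed by $2$.
\end{proof}

\section{Applications of periodicity}\label{sec:per}

In this section we deduce the following from Proposition~\ref{base}.

\begin{thm}\label{large}
If $n\geq16$ and $n\equiv0,1,2,4\bmod8$, then $K_{2n}(\BO\langle n\rangle)=\im J$.
\end{thm}

Write $P^k=S^{k-1}\cup_8e^k$, with pinch map $p\colon P^k\to S^k$. When $4\mid k$, the group $\KO(P^k)\cong\Z/8$ is generated by the pullback of a generator of $\KO(S^k)$.

We recall three standard facts about $S^{k-1}\cup_qe^k$, for $q=4,8$, in the stable range. Its identity has order $q$. Its smash square is a wedge of two such Moore spaces. Its homotopy group in degree $k+1$ is $(\Z/2)^2$, and contains a coextension $\tilde\eta$ of $\eta$.

The first lemma says that all the bundles we need come from $P^{16}$.

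\begin{lem}\label{adams}
There is a map $\alpha\colon P^{15}=P^8\wedge S^7\to\SO$ which has a $7$-desuspension and is adjoint to a generator $\xi$ of $\KO(P^{16})$. For $n$ as in Theorem~\ref{large}, there is a map $f\colon U\to P^8$ as follows.
\begin{enumerate}
\item If $4\mid n$, then $U=P^{n-8}$, and $(\Sigma^8f)^*\xi$ is the pullback of a generator of $\KO(S^n)$.
\item Otherwise $U=S^{n-8}\cup_2e^{n-7}$, and $(\Sigma^8f)^*\xi$ is nonzero on the bottom cell.
\end{enumerate}
\end{lem}

\begin{proof}
Toda's class $\sigma'\in\pi_{14}S^7$ has order $8$ and stabilizes, $2$-primarily, to $2\sigma$. Extend it to $\bar\sigma'\colon P^{15}\to S^7$. As $S^7$ is an $H$-space, the composite of $\bar\sigma'$ with the degree $8$ map of $S^7$ is $8\bar\sigma'=0$. So there is a coextension $A\colon P^{16}\to P^8$ with $pA=\Sigma\bar\sigma'$. In the same way, now in the stable range, we get $A'\colon P^{12}\to P^8$ such that $pA'$ extends an element of order $8$ in $\pi_{11}S^8$.

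The real $e$-invariant is injective on the $3$- and $7$-stems \cite{Adams}, so both of these stable classes have $e$-invariant of order $8$. By the definition of the $e$-invariant, an extension of such a class over the mod $8$ Moore space pulls a generator of $\KO(S^{8k})$ back to $\pm8e$ times a generator. Since $8e$ is odd, all $\Sigma^{8k}A$ and $\Sigma^{8k}A'$ induce isomorphisms on $\KO$.

Let $\alpha$ be $\bar\sigma'$ followed by a generator of $\pi_7\SO$. Its adjoint is pulled back along $pA$, so it generates $\KO(P^{16})$. The stable map $j=\pm\sigma\bar\sigma'$ is represented, up to sign, by
\[P^{22}=S^{15}\wedge P^7\xrightarrow{\sigma\wedge1}S^8\wedge P^7=P^{15}\xrightarrow{\bar\sigma'}S^7.\]
This gives a $7$-desuspension.

Write $n=16+8k+i$ with $i\in\{0,1,2,4\}$. Let $f$ be the iterate $A^k\colon P^{8k+8}\to P^8$, precomposed with the $8k$-fold suspension of the following map to $P^8$:
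\begin{itemize}
\item the identity if $i=0$, and $A'$ if $i=4$;
\item an extension over the mod $2$ Moore space of $\tilde\eta$ if $i=1$, and of $\tilde\eta\eta$ if $i=2$.
\end{itemize}
In case (1) we obtain a generator of $\Z/8$, which we adjust by an odd multiple of the identity of $U$. In case (2) we obtain $\eta^i$ times a generator of $\pi_{16+8k}\BO$ on the bottom cell.
\end{proof}

The second lemma shows that reducing modulo $8$ does not lose the class $v$.

\begin{lem}\label{lift}
Let $4\mid n$, $n\geq16$ and $W=P^{n-1}$. There is $z\in\pi_{2n}V^3(W)$ whose image in $\pi_{2n}(\Sigma^3W\wedge W)$ is divisible by $2$, and such that $V(p)_*z$ has nonzero mod $2$ Hurewicz image.
\end{lem}

\begin{proof}
Everything here is in the stable range. Let $W'=S^{n-2}\cup_4e^{n-1}$, and let $W'\to W$ have degree $2$ on the bottom cell and degree $1$ on the top cell. In either space, call these cells $a$ and $b$.

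We first note that $\pi_{2n-2}(W'\wedge W')\to\pi_{2n-2}(W\wedge W)$ is zero. The source is generated by the images of $\pi_{2n-2}(S^{n-2}\wedge W')$ and $\pi_{2n-2}(W'\wedge S^{n-2})$. These groups are killed by $2$, and our map has degree $2$ on $S^{n-2}$.

Next, $\pi_{2n-3}(W'\wedge W')=\Z/4\{t\}\oplus\Z/2$, where $t$ has Hurewicz image $ab-ba$ and the second summand is the kernel of the Hurewicz map. The third layer of $V^3(W')$ is attached to the second by $1-\tau$, where $\tau$ is the swap. As $(1-\tau)t\equiv2t$ modulo the second summand, $(1-\tau)(2t)=0$. So the obstruction to lifting $2t\in\pi_{2n}(\Sigma^3W'\wedge W')$ to $V^3(W')$ comes from
\[\pi_{2n-1}V^1(W')=\pi_{2n-2}(W'\wedge W').\]
By the previous paragraph, the image of $2t$ in $\pi_{2n}(\Sigma^3W\wedge W)$ lifts to a class $z\in\pi_{2n}V^3(W)$.

Let $e_i$ be the equivariant $i$-cell of $S^\infty$. The integral Hurewicz image of $z$ is a cellular cycle
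\[c\,e_2\otimes bb+d\,e_3\otimes(ab-ba),\qquad d\equiv4\bmod8.\]
The boundary of this chain is $(\pm8c\pm2d)\,e_2\otimes(ab-ba)$, so $c$ is odd. Finally, $V(p)$ sends the cycle to $c\,e_2\otimes bb$, which is nonzero in mod $2$ homology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
The map $\alpha$ of Lemma~\ref{adams} factors as $P^{15}\xrightarrow{p}S^{15}\to\SO$, where the second map is an odd multiple of a generator. By cellular approximation, the composite
\[V^3(P^{15})\to T(P^{15})\to T(S^{15})\]
factors through a map $V^3(P^{15})\to V^3(S^{15})$ that carries the $32$-dimensional complex $V^2(P^{15})$ into $V^2(S^{15})$. By Proposition~\ref{base}, when $W=P^{15}$ the map $\Phi|_{V^3(W)}$ factors as
\[V^3(W)\to\Sigma^3W\wedge W\to S^{33}\xrightarrow{y}\GO,\qquad2y=0.\]

Now let $W=U\wedge S^7$, with the map to $\SO$ and the desuspension pulled back along the map $f$ of Lemma~\ref{adams}. By the naturality in Proposition~\ref{untwist}, the same factorization holds for this $W$. Since $\GO$ is an $H$-space, $y\circ(2x)=(2y)\circ x=0$ for all $x\in\pi_*S^{33}$. We conclude:
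\begin{itemize}
\item[$(\ast)$] $\Phi$ kills each class in $\pi_{2n}V^3(W)$ whose image in $\pi_{2n}(\Sigma^3W\wedge W)$ is divisible by $2$.
\end{itemize}

Suppose first that $n\equiv1,2\bmod8$. Then $\Sigma W\to\BO\langle n\rangle$ is $(n+1)$-connected. As $W$ is $(n-2)$-connected, $\pi_{2n}V^2(W)$ surjects onto $\pi_{2n}T(W)$. So $\Phi_*\pi_{2n}T(W)=0$ by $(\ast)$, and we conclude by Propositions~\ref{reduction}(3) and~\ref{T}(1).

Suppose now that $4\mid n$, so that $W=P^{n-1}$. A generator $S^n\to\BO\langle n\rangle$ is $(n+1)$-connected, and $p\colon W\to S^{n-1}$ is a map over $\SO$. Choose a desuspension for $S^{n-1}$. We must show that $\Phi$ vanishes on $\pi_{2n}T(S^{n-1})=\Z/2\{\eta u\}\oplus\Z/2\{v\}$.

The two desuspensions are unrelated, so $T(p)$ need not restrict to $V(p)$. However, the two maps agree on mod $2$ homology in degrees $k\geq2n-1$. Indeed, both are compatible with $Q(p)$, and $H_k(QW)\to H_k(QW/W_2)$ is onto in these degrees. The surjectivity holds because $W_2$ has dimension $2n-2$ and its top class maps to $b^2\neq0$.

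It follows that $T(p)$ sends the class $z$ of Lemma~\ref{lift} to $v$ or $v+\eta u$. It also follows that on the $(2n-1)$-dimensional complex $V^1(W)=\Sigma W\wedge W$, the map $T(p)$ is the pinch to the top cell followed by an odd multiple of $u$. This complex is a wedge of two mod $8$ Moore spaces, so $\eta$ on the top cell lifts to a class $z'\in\pi_{2n}V^1(W)$. Then $T(p)_*z'=\eta u$. Thus the images of $z$ and $z'$ generate $\pi_{2n}T(S^{n-1})$, and $\Phi$ kills both by $(\ast)$.
\end{proof}

\section{Exceptional cases}\label{sec:exc}

In this section we treat the values of $n$ that Theorem~\ref{large} omits, other than $4$, $8$ and $9$.

\begin{thm}\label{small}
Let $n\geq3$.
\begin{enumerate}
\item For $H=0$, the group $K_{2n}(B_H)$ is $\im J$ if $n\neq3,7$. If $n=3$ or $7$, it is generated by $\im J$ and by $\nu^2$ or $\sigma^2$, respectively.
\item For $n=10$ and $n=12$, we have $K_{2n}(\BO\langle n\rangle)=\im J$.
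\end{enumerate}
\end{thm}

Part (1) covers all $n\equiv3,5,6,7\bmod8$, where $\pi_n\BSO=0$. So Theorems~\ref{large} and~\ref{small} prove Theorem~\ref{kernel}. The classes $\nu^2$ and $\sigma^2$ have Kervaire invariant one. By Proposition~\ref{reduction}(2), we also obtain $I(M)=0$ whenever $n\neq4,8,9$ or $H(M)=0$.

In each case below, $\Sigma W\to B_H$ is $(n+1)$-connected, so it is enough to compute $\Phi_*\pi_{2n}T(W)$.

\subsection{The case $H=0$}
Take $W=S^n$, with $\alpha$ a generator of the cyclic group $\pi_n\SO$. If $n\neq3,7$, there is a desuspension, and $T(W)$ is $2n$-connected by Proposition~\ref{untwist}. If $n=3,7$, then Proposition~\ref{T} shows that $\pi_{2n}T(W)$ is generated by the bottom cell of $D(W)$, on which $\Phi$ is $-j^2$.

\subsection{The case $n=10$}
Take $W=S^9\cup_2e^{10}$. Let $\alpha$ be an extension $W\to S^7$ of $\eta^2$, followed by a stable generator $S^7\to\SO(8)$. This gives an $8$-desuspension, which restricts to one for $S^9$. The relative group $\pi_{20}(V(W),V(S^9))$ is $\Z$ by the Hurewicz theorem, while $\pi_{20}V(W)$ is finite. So $\pi_{20}V^2(S^9)$ surjects onto $\pi_{20}T(W)$.

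On $S^9$ we have $j=\sigma\eta^2$, and $\Pow(j)$ is the composite
\[D^2(S^9)\to D^2(S^7)\wedge D^2(S^2)\xrightarrow{\Pow(\sigma)\wedge\Pow(\eta^2)}\Ss.\]
As $\pi_4\Ss=\pi_5\Ss=0$, the map $\Pow(\eta^2)$ factors through the top cell $S^6$. For dimension reasons $\Pow(j)$ then factors through an element of $\sigma^2\cdot\pi_6\Ss$, which is zero because $\sigma\nu=0$. By Proposition~\ref{T}(3), the map $\Phi|_{V^2(S^9)}$ factors through $\Sigma D^0(S^9)=S^{19}$. Its image in degree $20$ thus lies in $\eta\cdot\pi_{19}(\GO)$. This group vanishes, since $\coker(J)_{19}$ is generated by $\bar\sigma$ and $\eta\bar\sigma=0$.

\subsection{The case $n=12$}
Take $W=S^{11}\cup_\eta e^{13}$, with $\alpha$ extending a generator of $\pi_{11}\SO$. Then $\pi_{23}(W\wedge W)=0$, so $\pi_{24}D^2(W)$ surjects onto $\pi_{24}T(W)$ by Proposition~\ref{T}(2). Every element of $\pi_{11}\Ss$ has Adams filtration $\geq5$, and the $E_2$-page vanishes in stems $12$ and $13$. Hence $j$ lifts to $\Ss_5$, and $\Pow(j)|_{D^2(W)}$ lifts to $\Ss_8$ by Recollection~\ref{bruner}. Elements of $\pi_{24}\Ss$ of filtration $\geq6$ lie in the image of $J$, so Proposition~\ref{T}(3) finishes the proof of Theorem~\ref{small}.

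\section{Determination of inertia groups}\label{sec:det}

It remains to prove Theorem~\ref{main} for $n=4,8,9$.

\subsection{The cases $n=4,8$}
Here $\Theta_{2n}\cong\coker(J)_{2n}\cong\Z/2$. Let $\omega$ generate $\pi_{n-1}\SO\cong\Z$, and let $j_0=J\omega$, which is $\nu$ or $\sigma$. The bundle adjoint to $\omega$ has $p_1=\pm2$ if $n=4$ and $p_2=\pm6$ if $n=8$ \cite{Kervaire}. So the conditions $8\mid p_1(M)$ and $24\mid p_2(M)$ both say that $H(M)\subset4\Z$.

\begin{prop}\label{48}
Let $n=4$ or $8$.
\begin{enumerate}
\item If $S^n$ carries the bundle adjoint to $d\omega$ with $d\equiv2\bmod4$, then $K_{2n}(S^n)=\pi_{2n}\Ss$.
\item $K_{2n}(B_{4\Z})=\im J$.
\end{enumerate}
\end{prop}

If $H(M)\not\subset4\Z$, then some map $S^n\to M$ pulls the normal bundle back to a bundle as in (1). So Propositions~\ref{reduction} and~\ref{48} give Theorem~\ref{main} for $n=4,8$. We first need a lemma, in the notation of Section~\ref{sec:spheres}.

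\begin{lem}\label{double}
The self-map $D(2)$ of $D(S^{n-1})$, restricted to $D^2$, is the pinch to the top cell followed by $\tilde\eta$. In particular $D(2)_*\tilde\eta=0$.
\end{lem}

\begin{proof}
The restriction is null on the bottom cell, where it has degree $4$, and $\pi_{2n-1}D=0$. So it is either null or as claimed.

Stably, the splitting of $D(X\vee X)$ shows that the self-map $D(2)$ of $D(X)$ is the sum of $2$ and the composite $D(X)\xrightarrow{\tr}X\wedge X\to D(X)$. Apply this to $D(S^n)\simeq\Sigma V(S^{n-1})$, whose transfer restricts on $V^2$ to the connecting map $(2,\eta)$. We find that $V(2)|_{V^2}=(4u,\eta u)$. If $D(2)|_{D^2}$ were null, this pair would equal $(2y,\eta y)$ for some $y\in\Z\{u\}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{48}]
(1) Write $j=2j_1$, where $j_1$ is an odd multiple of $j_0$. The Hopf invariant of $j$ is zero, so there is a desuspension. By Lemma~\ref{double}, the map $\Pow(j)=\Pow(j_1)D(2)$ satisfies the hypothesis of Lemma~\ref{sphere}, with $x_1=0$ and
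\[x_2=\Pow(j_1)\tilde\eta\in\langle j_0^2,2,\eta\rangle.\]
By \cite{Toda}, the cokernel of $J$ is generated by $\varepsilon\in\langle\nu^2,2,\eta\rangle$ in the $8$-stem, and by $\eta^*\in\langle\sigma,2\sigma,\eta\rangle\supset\langle\sigma^2,2,\eta\rangle$ in the $16$-stem. The indeterminacies lie in the image of $J$. Moreover $\eta\cdot\pi_{2n-1}(\GO)=0$, since $\coker(J)_7=0$, $\coker(J)_{15}=\Z/2\{\eta\kappa\}$ and $\eta^2\kappa=0$. So $\Phi_*v$ generates $\coker(J)_{2n}$, and Proposition~\ref{T}(1) applies.

(2) Let $W=S^{n-1}\vee S^n$. Write $T_d$ and $\Phi_d$ for the constructions associated with $\alpha=(d\omega,\omega\eta)$. For $d=4$, the map $\Sigma W\to B_{4\Z}$ is $(n+1)$-connected. The self-map $2\vee1$ of $W$ induces $\psi\colon T_4\to T_2$ with $\Phi_4=\Phi_2\psi$.

We have $D(W)\simeq D(S^{n-1})\vee S^{2n-1}\vee D(S^n)$. So $\pi_{2n-1}D(W)\cong\Z$, and $\pi_{2n}D(W)$ has one generator for each wedge summand. For $d=2$, the values of $\Pow(j)$ on these generators are
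\[\Pow(j_0)D(2)\tilde\eta,\qquad2\eta^2j_0^2,\qquad\eta^2j_0^2.\]
They all vanish, by Lemma~\ref{double} and the relations $\eta\nu=0$ and $\eta\sigma^2=0$. Hence $\Phi_2$ kills the kernel of the map $\partial$ of Proposition~\ref{T}(2).

Let $z\in\pi_{2n}T_4$ with $\Phi_4z\in\coker(J)_{2n}$. The map $2\vee1$ acts as multiplication by $2$ on $\pi_{2n-1}(W\wedge W)\cong\Z/2\oplus\Z^2$, so $\partial\psi z=2\,\partial z$. Since $\pi_{2n-1}D(W)$ is torsion-free, the exact sequence for $T_2$ shows that $\partial z=\partial g$ for some $g\in\pi_{2n}T_2$. Then $\partial(\psi z-2g)=0$, so $\Phi_4z=2\,\Phi_2g$. In particular $\Phi_2g$ is torsion, so it lies in $\coker(J)_{2n}\cong\Z/2$. Therefore $\Phi_4z=0$.
\end{proof}

\subsection{The case $n=9$}
Here $\Theta_{18}\cong\pi_{18}\Ss\cong\pi_{18}(\GO)\cong\Z/8\oplus\Z/2$.

\begin{prop}\label{9}
$K_{18}(\BO\langle9\rangle)=\mathrm{bSpin}_{19}\cong\Z/8$.
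\end{prop}

\begin{proof}
The left side is contained in $\mathrm{bSpin}_{19}$. This is a proper subgroup of $\Theta_{18}$, because $\pi_{18}\Ss\to\pi_{18}\mathrm{MSpin}\to\pi_{18}\mathrm{ko}$ is nonzero \cite{Adams}. So it is enough to find an element of order $8$.

Take $W=S^8\cup_2e^9$, with $\alpha$ extending the generator of $\pi_8\SO$. The group $\pi_{15}S^7$ is killed by $2$ and surjects onto $\pi_8\Ss$, and $\pi_{16}S^7$ surjects onto $\pi_9\Ss$ \cite{Toda}. Hence there is a $7$-desuspension.

Let $u\in\pi_{17}V(W)$ be the bottom cell. It is the image of the top cell of $D^1(S^8)\simeq S^{16}\vee S^{17}$. On $S^8$ we have $j=\eta\sigma$. By Proposition~\ref{T}(3) and Recollection~\ref{bruner}, the class $\Phi_*u$ is represented by an element detected by $\Sq^1(h_1h_3)=h_1^2h_4$. As $h_1^3h_4$ is nonzero on the $E_\infty$-page, $\Phi_*(\eta u)\neq0$.

It remains to see that $\eta u$ is divisible by $4$. The group $\pi_{18}V^1(W)=\pi_{17}(W\wedge W)$ is cyclic of order $4$. A generator $t$ satisfies $2t=\eta u$ and has mod $2$ Hurewicz image $e_1\otimes(ab+ba)$, where $a$ and $b$ are the cells of $W$. In $V(W)$ this cycle is the mod $2$ boundary of $e_2\otimes ab$. So the integral Hurewicz image of $t$ in $V(W)$ is divisible by $2$.

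Since $V(W)$ is $16$-connected, its Hurewicz map in degree $18$ is onto, with kernel generated by $\eta u$. Thus $t\equiv2g$ modulo $\eta u$ for some $g\in\pi_{18}V(W)$, and $4g=2t=\eta u$. The class $\Phi_*g$ has order $8$, and it lies in $K_{18}(\Sigma W)\subset K_{18}(\BO\langle9\rangle)$ by Proposition~\ref{T}(1).
\end{proof}

To realize these spheres in the inertia group, we follow \cite{SZ} in using modified surgery.

\begin{thm}[{\cite[Theorem D]{Kreck}}]\label{kreck}
Let $n\geq3$ be odd. Suppose that two closed simply connected $2n$-manifolds have equal Euler characteristics and the same normal $(n-1)$-type $B$. If they admit bordant normal $(n-1)$-smoothings in $B$, then they are diffeomorphic.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main} for $n=9$]
The case $H(M)=0$ was settled in Section~\ref{sec:exc}. Suppose that $H(M)\neq0$. Propositions~\ref{reduction}(2) and~\ref{9} give $I(M)\subset\mathrm{bSpin}_{19}$. Conversely, $M$ and $M\#\Sigma$ have the same Euler characteristic, and both have normal $8$-type $\BO\langle9\rangle$. If $\Sigma\in\mathrm{bSpin}_{19}$, their normal $8$-smoothings are bordant by Proposition~\ref{9}. Theorem~\ref{kreck} then shows that $\Sigma\in I(M)$.
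\end{proof}

\end{document}
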